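\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\NN}{\mathcal N}

\begin{document}

\title[Concavity in convex cones]{Concavity under mixed boundary conditions\\ in convex cones of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the torsion function and the first Laplacian eigenfunction with Neumann conditions on a convex cone of $\R^n$ and Dirichlet conditions on a convex cap which meets the cone at non-obtuse angles. We prove that they are, respectively, $\frac12$-concave and log-concave for every cap if and only if the cone is polyhedral with dihedral angles at most $\frac\pi2$. In such cones the concavity is strict, and the associated energies satisfy Brunn--Minkowski inequalities, with equality only for homothetic sets. In every circular cone, even the convexity of the level sets can fail. Under Robin conditions on the faces the eigenfunction remains log-concave, while the $\frac12$-concavity of the torsion function persists in the plane and can fail for $n\ge4$.
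\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine the convex cones in which the classical concavity theorems for the Laplacian survive when the lateral boundary is insulated. Let $\Om\subset\R^n$, $n\ge2$, be bounded, open and convex. We split $\partial\Om$ into a closed set $\Gamma_D$ and its complement $\Gamma_N$, and for $\beta\ge0$ we consider, in the weak sense,
\[
\begin{cases}
-\Delta u=1&\text{in }\Om\\
u=0&\text{on }\Gamma_D\\
\partial_\nu u+\beta u=0&\text{on }\Gamma_N,
\end{cases}
\qquad\qquad
\begin{cases}
-\Delta u=\lambda(\Om)u&\text{in }\Om\\
u=0&\text{on }\Gamma_D\\
\partial_\nu u+\beta u=0&\text{on }\Gamma_N,
\end{cases}
\]
where $\lambda(\Om)$ is the lowest eigenvalue. The solution of the first problem is the \emph{torsion function}. The positive, $L^2$-normalized solution of the second is the \emph{ground state}.

When $\Gamma_N=\emptyset$, the torsion function has a concave square root \cite{ML,Kenn} and the ground state is log-concave \cite{BL}. When $\Gamma_D=\emptyset$, Andrews, Clutterbuck and Hauer \cite{ACH} showed that log-concavity fails for small $\beta$ on most polyhedra. Both properties hold for large $\beta$ on sufficiently smooth, uniformly convex domains \cite{CF,YZ}.

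The mixed case was opened by Bucur and Fragal\`a \cite{BF}. Using the continuity method of \cite{CafFri}, they obtained both properties, in strict form, for $\beta=0$ in a planar convex domain whose Neumann boundary consists of two adjacent segments, provided that the three angles at the vertices are at most $\frac\pi2$. They asked what happens under Robin conditions (their question b) and in cones of $\R^n$ (their question c).

\smallskip
Let $\Sigma\ne\R^n$ be a nonempty open convex cone with vertex at the origin. A \emph{sector} of $\Sigma$ is a bounded set $\Om=\Sigma\cap K$, where $K$ is an open convex neighbourhood of the origin; we put $\Gamma_D=\overline{\partial\Om\setminus\partial\Sigma}$. The sector is \emph{admissible} if $\theta\cdot\nu\le0$ whenever $\theta$ and $\nu$ are outer normals to $K$ and $\Sigma$ at a common boundary point. In the plane, this is the condition of \cite{BF} at the Dirichlet--Neumann vertices. Our main result answers question c for Neumann conditions, with no regularity assumption on the cone.

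\begin{theorem}\label{t:cones}
Let $\beta=0$. The following are equivalent:
\begin{itemize}
\item[(i)] $\Sigma=\{x: x\cdot\nu_i<0,\ i=1,\dots,m\}$, for unit vectors with $\nu_i\cdot\nu_j\le0$ when $i\ne j$;
\item[(ii)] in every admissible sector, the square root of the torsion function and the logarithm of the ground state have negative definite Hessians;
\item[(iii)] the torsion function of every admissible sector is log-concave;
\item[(iv)] the ground state of every admissible sector is log-concave.
\end{itemize}
Moreover, if $\partial\Sigma$ has a nonzero second fundamental form at some point, there is an admissible sector in which both functions have a nonconvex superlevel set.
\end{theorem}

For $n=2$, the implication (i)$\Rightarrow$(ii) contains \cite[Theorem 1]{BF}. The converse shows that the bound on the opening angle is sharp also for the torsion function, for which only numerical evidence was given in \cite{BF}. For $n\ge3$ a new obstruction appears: concavity fails in every circular cone, however narrow.

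\smallskip
The positive part holds in a wider setting. Fix distinct unit vectors $\nu_1,\dots,\nu_m$ and constants $\beta_1,\dots,\beta_m\ge0$. Set $b_i=b_i(\Om)=\sup_\Om x\cdot\nu_i$ and $F_i=\overline\Om\cap\{x\cdot\nu_i=b_i\}$. We denote by $\K$ the class of nonempty bounded open convex sets such that
\begin{equation}\label{f:A}
x+(b_i-x\cdot\nu_i)\nu_i\in F_i\qquad\forall x\in\overline\Om,\quad i=1,\dots,m.
\end{equation}
In other words, the dihedral angles along the rim of each face $F_i$ are at most $\frac\pi2$. We take $\Gamma_D=\overline{\partial\Om\setminus\bigcup_iF_i}$ and $\beta=\beta_i$ on $F_i$, and we always assume that
\[
X:=\{p\in\R^n: p\cdot\nu_i+\beta_i>0,\ i=1,\dots,m\}\ne\emptyset.
\]
This holds for the cones in (i), and whenever all the $\beta_i$ are positive. It rules out cases such as two opposite Neumann faces, where concavity cannot be strict.

\begin{theorem}\label{t:concavity}
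Let $\Om\in\K$. Then:

-- if $u$ is the ground state, for any $\beta_i\ge0$, the Hessian of $\log u$ is negative definite in $\Om$;

-- if $u$ is the torsion function and $\beta=0$, the Hessian of $u^{1/2}$ is negative definite in $\Om$.
\end{theorem}

The Dirichlet part may be empty. Thus the Robin ground state of a simplex with non-obtuse dihedral angles, such as an acute triangle, is log-concave for \emph{every} $\beta>0$.

As in \cite{BF}, we can then locate the hot spot. For planar results of this kind, see also \cite{AR,Hat,LY}.

\begin{corollary}\label{c:hot}
Let $\Sigma$ be as in Theorem \ref{t:cones}(i), with $\nu_1,\dots,\nu_n$ a basis of $\R^n$, and let $\beta=0$. In any admissible sector, the torsion function and the ground state decrease strictly along every segment of $\overline\Om$ issuing from the vertex. In particular, the vertex is their only local maximum point.
\end{corollary}

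Next, let $\tau(\Om)$ be the integral of the torsion function. The following inequalities are due to Borell \cite{Bor} and to Brascamp and Lieb \cite{BL} in the Dirichlet case, where equality was characterized by Colesanti \cite{Col}. For planar sectors and $\beta=0$ they are proved in \cite{BF}, without the equality cases.

\begin{theorem}\label{t:BM}
Let $\Om_0,\Om_1\in\K$, $t\in(0,1)$ and $\Om_t=(1-t)\Om_0+t\Om_1$. Then $\Om_t\in\K$ and
\begin{equation}\label{f:BMlin}
\lambda(\Om_t)\le(1-t)\lambda(\Om_0)+t\lambda(\Om_1),
\end{equation}
with equality only for translates. If $\beta=0$, then
\begin{align}
\tau(\Om_t)^{\frac1{n+2}}&\ge(1-t)\tau(\Om_0)^{\frac1{n+2}}+t\,\tau(\Om_1)^{\frac1{n+2}},\label{f:BMt}\\
\lambda(\Om_t)^{-\frac12}&\ge(1-t)\lambda(\Om_0)^{-\frac12}+t\,\lambda(\Om_1)^{-\frac12},\label{f:BMl}
\end{align}
with equality only for homothetic sets.
\end{theorem}

Finally, the Robin torsion function is sensitive to the dimension. Together with Theorem \ref{t:concavity}, statement (i) below settles the concavity part of question b.

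\begin{theorem}\label{t:robin}
{\rm(i)} Let $\Om$ be an admissible sector of a planar cone with opening at most $\frac\pi2$. For all $\beta_1,\beta_2\ge0$, the square root of the torsion function has negative definite Hessian in $\Om$.

{\rm(ii)} For every $n\ge4$ there are an admissible sector of an acute wedge in $\R^n$, and parameters $\beta_1>0=\beta_2$, for which the torsion function is not $\frac12$-concave.
\end{theorem}

Theorems \ref{t:concavity} and \ref{t:BM} follow from one maximum principle. It uses the concavity function of Korevaar \cite{Kor} and Kennington \cite{Kenn}, penalized as in the theory of viscosity solutions \cite{CIL}; see also \cite{ALL}, and \cite{LL} for first order equations with Neumann-type conditions. The new ingredient is a variable which lets the intermediate point slide along the normals $\nu_i$. It prevents the maximum from reaching $\Gamma_N$, so that no asymptotic analysis at the edges is needed. It was suggested by the construction of reflected paths in \cite{HR}, and is related to the monotone couplings of \cite{Atar}.

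For the converse in Theorem \ref{t:cones}, we use the idea from \cite{ACH} that concavity forces regularity up to the boundary. We combine it with a logarithmic singularity of the third derivatives, which is produced by the curvature of the cone. Theorem \ref{t:robin}(i) rests on the auxiliary function of Makar-Limanov \cite{ML}.

\medskip
{\it Open questions.} We do not know whether Theorem \ref{t:robin}(i) extends to $n=3$, nor whether log-concavity can be replaced by quasi-concavity in Theorem \ref{t:cones}(iii)--(iv). Question a of \cite{BF}, on curvilinear triangles, is not treated here.

\section{Proofs of Theorem \ref{t:concavity}, Corollary \ref{c:hot}, and Theorem \ref{t:BM}}

We write $t_0=1-t$ and $t_1=t$. For $h\in[0,\infty)^m$ we put $Nh=\sum_ih_i\nu_i$ and $\beta\cdot h=\sum_i\beta_ih_i$. Standard facts on normal cones are taken from \cite{Sch}.

\begin{lemma}\label{l:geo}
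Let $\Om,\Om_0,\Om_1\in\K$.
\begin{itemize}
\item[(a)] We have $\nu_i\cdot\nu_j\le0$ for $i\neq j$. Admissible sectors of the cone in Theorem \ref{t:cones}(i) belong to $\K$.
\item[(b)] A point of $\partial\Om$ lies in $\Gamma_D$ if and only if it admits an outer unit normal $\theta$ with $\theta\cdot\nu_i\le0$ for all $i$.
\item[(c)] We have $\Om_t\in\K$. If $x_j\in\overline\Om_j$ and $t_0x_0+t_1x_1+Nh\in\Gamma_D(\Om_t)$, then $x_j\in\Gamma_D(\Om_j)$ for $j=0,1$.
\end{itemize}
\end{lemma}

\begin{proof}
If $x\in\partial\Om\setminus F_i$, then by \eqref{f:A} we have $x+s\nu_i\in\overline\Om$ for small $s>0$. Hence every outer normal $\theta$ at $x$ satisfies $\theta\cdot\nu_i\le0$. Since $F_j$ has dimension $n-1$, this gives the first claim in (a). By a passage to the limit, it also gives the ``only if'' part of (b).

Near a point of $\Gamma_N$, the set $\Om$ coincides with $\bigcap_i\{x\cdot\nu_i<b_i\}$. So an outer unit normal there has the form $\theta=Nh$, and $1=\sum_ih_i\,\theta\cdot\nu_i$. This proves the ``if'' part.

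Let now $\Om=\Sigma\cap K$ be admissible, and let $\eta\perp\nu_i$ be an outer normal to $F_i$ at a point $y$ of its relative boundary. Then $\eta=\theta+\sum_{j\ne i}c_j\nu_j+c\nu_i$. Here $\theta$ lies in the normal cone of $\overline K$ at $y$, the $c_j$ are nonnegative and vanish unless $y\in F_j$, and $c\in\R$. Multiplying by $\nu_i$ we get $c\ge0$, so that $\eta$ is an outer normal to $\Om$ at $y$. Therefore $\Om$ projects into $F_i$, which is \eqref{f:A}.

As for (c), the numbers $b_i$ are linear under Minkowski combinations, and hence \eqref{f:A} is preserved. If $\theta$ is the normal given by (b) at $t_0x_0+t_1x_1+Nh$, then $\theta\cdot Nh\le0$. Thus $x_j$ maximizes $\theta\cdot x$ on $\overline\Om_j$, and (b) applies.
\end{proof}

Since $X\neq\emptyset$, either some $\beta_i$ is positive or, by (b), $\Gamma_D\ne\emptyset$. So the mixed problem with source $f\in L^\infty(\Om)$ has a unique solution $\G f$. We use freely the De Giorgi--Moser theory up to a Lipschitz Neumann or Robin boundary (see e.g.\ \cite{Nit}). Ground states are bounded, $\G f$ is continuous on $\Om\cup\Gamma_N$, and nontrivial nonnegative supersolutions are positive there by the weak Harnack inequality.

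Suppose that $\ell(x):=c-x\cdot\theta$ is positive in $\Om$, where $|\theta|=1$ and $\theta\cdot\nu\le0$ on $\Gamma_N$. With $D=\sup_\Om\ell$, the function $D\ell-\ell^2/2$ is a supersolution of the torsion problem. Hence
\begin{equation}\label{f:barrier}
|\G f|\le D\|f\|_\infty\,\ell .
\end{equation}
By Lemma \ref{l:geo}(b), $\G f$ is then continuous on $\overline\Om$ and vanishes on $\Gamma_D$.

\begin{lemma}\label{l:test}
Let $z=\G f$, $\bar x\in\Gamma_N$, $I=\{i:\bar x\in F_i\}$ and $\varphi\in C^2$. If $z-\varphi$ has a local maximum at $\bar x$, relative to $\overline\Om$, then $\partial_{\nu_i}\varphi(\bar x)+\beta_iz(\bar x)\le0$ for some $i\in I$. At a local minimum, the reverse inequality holds for some $i\in I$.
\end{lemma}

\begin{proof}
It suffices to treat a maximum, with $\varphi(\bar x)=z(\bar x)$. Suppose that all these numbers are positive. Fix $l\in I$, let $d=b_l-x\cdot\nu_l$, and set $\tilde\varphi=\varphi+|x-\bar x|^2+\eta d-Md^2$. Choose $\eta>0$ small, then $M$ large, then $r$ small. In $\overline\Om\cap B_r(\bar x)$ we obtain
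\[
-\Delta\tilde\varphi>\|f\|_\infty,\qquad \partial_{\nu_i}\tilde\varphi+\beta_iz>0\ \text{ on }F_i,\qquad z-\tilde\varphi\le-|x-\bar x|^2 .
\]
The function $\zeta=(z-\tilde\varphi+r^2/4)_+$, extended by zero outside $B_r(\bar x)$, is an admissible test function, and
\[
\int_\Om|\nabla\zeta|^2=\int_\Om(f+\Delta\tilde\varphi)\zeta-\sum_{i\in I}\int_{F_i}(\partial_{\nu_i}\tilde\varphi+\beta_iz)\zeta\le0 .
\]
Thus $\zeta\equiv0$, whereas $\zeta(\bar x)=r^2/4$.
\end{proof}

Given $\Om_0,\Om_1\in\K$, we call $(x_0,x_1,h)\in\overline\Om_0\times\overline\Om_1\times[0,\infty)^m$ a \emph{decomposition} of $x\in\overline\Om_t$ if $x=t_0x_0+t_1x_1+Nh$. For prescribed $Nh$, the minimum of $\beta\cdot h$ is attained at some $h$ for which the vectors $\nu_i$ with $h_i>0$ are linearly independent. For such $h$ we have $|h|\le C|Nh|$. Hence $h$ can be kept bounded in the maximum problems below.

\begin{proposition}\label{p:main}
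{\rm(i)} Let $\beta=0$, and let $u_0,u_1,u_t$ be the torsion functions of $\Om_0,\Om_1,\Om_t$. For every decomposition of $x\in\overline\Om_t$,
\[
u_t(x)^{1/2}\ge t_0u_0(x_0)^{1/2}+t_1u_1(x_1)^{1/2}.
\]
{\rm(ii)} Let $u_0,u_1,u_t$ be the ground states, and let $\tilde u(x)$ be the maximum of $u_0(x_0)^{t_0}u_1(x_1)^{t_1}e^{-\beta\cdot h}$ over all decompositions of $x$. Then \eqref{f:BMlin} holds. In case of equality there is $c>0$ such that $\tilde u\le cu_t$ in $\Om_t$, with equality almost everywhere.
\end{proposition}

\begin{proof}
In case (i), put $v_j=u_j^{1/2}$ for $j=0,1$, and $v=u_t^{1/2}$. In case (ii), let $\bar\lambda=t_0\lambda(\Om_0)+t_1\lambda(\Om_1)$. Fix $\delta>0$ and a smooth function $f>\bar\lambda\tilde u$ on $\overline\Om_t$. Put $z=\G f$ in $\Om_t$, $v_j=\log u_j$ and $v=\log(z+\delta)$. In both cases we claim that, for every decomposition of every $x\in\overline\Om_t$,
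\begin{equation}\label{f:claim}
\Psi:=t_0v_0(x_0)+t_1v_1(x_1)-\beta\cdot h-v(x)\le0 .
\end{equation}
Assume that $\Psi=\mu>0$ for some decomposition.

\smallskip
\underline{Step 1: penalization.} After translations, $0\in\Om_0\cap\Om_1$, so that all the $b_i$ are positive. Choose $\Lambda\ge0$ with $\Lambda b_i(\Om_t)\ge\beta_i$ for all $i$, taking $\Lambda=0$ in case (i). Let $\sigma=1+\Lambda\e$. On $\overline\Om_t\times\overline\Om_0\times\overline\Om_1\times[0,\infty)^m$ we maximize
\[
\Psi-\frac\e2\big(t_0|x_0|^2+t_1|x_1|^2+|x|^2\big)-\frac{|\xi|^2}{2\e},\qquad \xi:=t_0x_0+t_1x_1+Nh-\sigma x .
\]
The maximum is at least $\mu-O(\e)$, and $\Psi$ is bounded above. So at a maximum point $(x,x_0,x_1,h)$ the vector $p:=\xi/\e$ is $O(\e^{-1/2})$. Along a sequence $\e\to0$, the maximum points converge to a point $\bar x$ and a decomposition of it, for which $\Psi\ge\mu$. By Lemma \ref{l:geo}(c), $\bar x\notin\Gamma_D(\Om_t)$. Hence $x\notin\Gamma_D(\Om_t)$ for small $\e$.

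\smallskip
\underline{Step 2: none of $x_0,x_1,x$ lies on $\Gamma_N$.} Maximality with respect to $h$ gives
\begin{equation}\label{f:compl}
p\cdot\nu_i+\beta_i\ge0\quad\text{for all }i,\qquad p\cdot\nu_i+\beta_i=0\quad\text{if }h_i>0 .
\end{equation}
Suppose that $x_j\in\Gamma_N(\Om_j)$. Then $v_j$ is touched from above at $x_j$ by a smooth $\psi$ with $\nabla\psi(x_j)=p+\e x_j$. Let $\varphi=\psi^2$ in case (i) and $\varphi=e^\psi$ in case (ii). For each face containing $x_j$, the number $\partial_{\nu_i}\varphi+\beta_iu_j$ at $x_j$ is a positive multiple of $p\cdot\nu_i+\beta_i+\e b_i(\Om_j)>0$. This contradicts Lemma \ref{l:test}.

Suppose that $x\in\Gamma_N(\Om_t)$. Then $v$ is touched from below at $x$ by a smooth $\psi$ with $\nabla\psi(x)=\sigma p-\e x$. Let $F_i$ be a face containing $x$. If $h_i>0$, then $p\cdot\nu_i=-\beta_i$. If $h_i=0$, then $Nh\cdot\nu_i\le0$ by Lemma \ref{l:geo}(a), and therefore
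\[
\e\,p\cdot\nu_i=\xi\cdot\nu_i\le(1-\sigma)b_i(\Om_t)\le-\e\beta_i .
\]
In either case $\partial_{\nu_i}\psi(x)<-\beta_i$. This contradicts Lemma \ref{l:test}, applied with $\varphi=\psi^2$ or $\varphi=e^\psi-\delta$.

\smallskip
\underline{Step 3: the interior inequality.} We now have $x\in\Om_t$ and $\nabla v(x)=\sigma p-\e x$. Also, $\nabla v_j(x_j)=p+\e x_j$ whenever $x_j\in\Om_j$.

In case (i), let $a_j=v_j(x_j)$ and $a=t_0a_0+t_1a_1$. Either $x_j\in\Om_j$ or $a_j=0$. Replace $x_j$ by $x_j+a_j\zeta$ and $x$ by $x+a\zeta$, which leaves $\xi$ unchanged. Taking the Laplacian at $\zeta=0$, and omitting the terms with $a_j=0$, we get
\[
\textstyle\sum_jt_ja_j^2\Delta v_j(x_j)-a^2\Delta v(x)\le C\e .
\]
The functions $v,v_0,v_1$ solve $v\Delta v=-|\nabla v|^2-\frac12$, and $v(\bar x)>0$. Hence
\[
\frac a{v(x)}\big(a-v(x)\big)\Big(|p|^2+\frac12\Big)\le C\e(1+|p|)\longrightarrow0 .
\]
This is impossible, because $a-v(x)\ge\mu/2$ for small $\e$.

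In case (ii) both $x_j$ are interior points, since $v_j=-\infty$ on $\Gamma_D$. Replacing $x_j$ by $x_j+\zeta$ and $x$ by $x+\zeta/\sigma$, we get $\sum_jt_j\Delta v_j(x_j)-\sigma^{-2}\Delta v(x)\le C\e$. We have $\Delta v_j=-\lambda(\Om_j)-|\nabla v_j|^2$ and $\Delta v=-f/(z+\delta)-|\nabla v|^2$. Hence
\[
\frac{f(x)}{\sigma^2(z(x)+\delta)}-\bar\lambda\le C\e(1+|p|)\longrightarrow0 .
\]
It follows that $f(\bar x)\le\bar\lambda(z(\bar x)+\delta)<\bar\lambda\tilde u(\bar x)$, against the choice of $f$. This proves \eqref{f:claim}, and with it (i).

\smallskip
\underline{Step 4: conclusion of (ii).} The function $\tilde u$ is bounded and upper semicontinuous. Let $\delta\to0$, and let $f$ decrease pointwise to $\bar\lambda\tilde u$. By \eqref{f:claim} and interior estimates, $\tilde u\le\bar\lambda\,\G\tilde u$ in $\Om_t$. Integration against $u_t$ gives $\lambda(\Om_t)\le\bar\lambda$. In case of equality we have $\tilde u=\bar\lambda\,\G\tilde u$ almost everywhere, so that $\bar\lambda\,\G\tilde u$ is a multiple of $u_t$.
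\end{proof}

\medskip
{\bf Proof of Theorem \ref{t:concavity}.}
Let $v=\log u$ or $v=u^{1/2}$, and apply Proposition \ref{p:main} with $\Om_0=\Om_1=\Om$. In case (ii) we have $c\le1$, because $\tilde u\le\max u$. Taking $h=0$ we see that $v$ is concave. Taking $x_0=x_1$ we see that
\begin{equation}\label{f:mono}
\nabla v(\Om)\subset\overline X .
\end{equation}

Let $p\in X$; in the torsion case, take $|p|$ small. The maximum of $v-p\cdot x$ over $\overline\Om$ is not attained on $\Gamma_D$. By Lemma \ref{l:test} it is not attained on $\Gamma_N$ either. So $\nabla v(\Om)$ contains an open set, and by Sard's theorem $\nabla^2v$ is invertible at some point.

We now use the theorem of Korevaar and Lewis \cite[Theorem 1]{KL}: if $w$ is a smooth convex solution of $\Delta w=g(w,\nabla w)>0$ in a domain, with $g$ smooth and $1/g(\cdot,p)$ convex, then $\nabla^2w$ has constant rank. It applies to $w=-v$, with $g=\lambda(\Om)+|p|^2$ or $g=-(|p|^2+\frac12)/w$. Hence $\nabla^2v<0$ in $\Om$.
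\qed

\medskip
Since $\nabla v$ is an open map, \eqref{f:mono} improves to $\nabla v(\Om)\subset X$. For the ground state, $\nabla v$ is thus a diffeomorphism of $\Om$ onto $X$. In the planar Neumann case this was observed in \cite{BF}.

\medskip
{\bf Proof of Corollary \ref{c:hot}.}
Let $\theta\in\overline\Sigma\setminus\{0\}$. Write $-\theta=Nh^+-Nh^-$, where $h^\pm\ge0$ have disjoint supports. Then $0\le-\theta\cdot Nh^-\le-|Nh^-|^2$, so that $-\theta=Nh^+$. Since $\nabla v(\Om)\subset X$, we obtain $\partial_\theta u<0$ in $\Om$.

It remains to consider a point $\theta\in\Gamma_N\setminus\{0\}$. Near it, $\Om$ is invariant under small translations along $\theta$. For small $s>0$, the function $u-u(\cdot+s\theta)$ therefore solves a homogeneous equation with Neumann conditions near $\theta$. It is positive in $\Om$, hence also at $\theta$ by the weak Harnack inequality.
\qed

\medskip
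{\bf Proof of Theorem \ref{t:BM}.}
For the torsion function, the set $\{(x,y)\in\Om\times\R^2:|y|<u(x)^{1/2}\}$ is convex and has volume $\pi\tau(\Om)$. By Proposition \ref{p:main}(i), the set associated with $\Om_t$ contains the Minkowski combination of those associated with $\Om_0$ and $\Om_1$. So \eqref{f:BMt} and its equality case follow from the Brunn--Minkowski theorem in $\R^{n+2}$.

Inequality \eqref{f:BMlin} has already been proved. Assume that equality holds; we argue as in \cite{Col}. Now $\tilde u$ is log-concave, hence continuous, and $\tilde u=cu_t$ in $\Om_t$. Let $x_j:X\to\Om_j$ be the inverse of $\nabla\log u_j$, and let $x(p)=t_0x_0(p)+t_1x_1(p)$. By concavity, and since $p\cdot Nh+\beta\cdot h\ge0$,
\[
\log\tilde u(y)\le\textstyle\sum_jt_j\log u_j(x_j(p))+p\cdot(y-x(p))\qquad\forall y\in\Om_t,
\]
with equality at $y=x(p)$. Thus $\nabla\log u_t(x(p))=p$. For the positive definite matrices $A_j=-\nabla x_j(p)$, the three equations give
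\[
\operatorname{tr}(t_0A_0+t_1A_1)^{-1}=\lambda(\Om_t)+|p|^2=t_0\operatorname{tr}A_0^{-1}+t_1\operatorname{tr}A_1^{-1}.
\]
The map $A\mapsto\operatorname{tr}A^{-1}$ is strictly convex, so $A_0=A_1$. Then $x_1-x_0$ is constant on $X$, and $\Om_1$ is a translate of $\Om_0$.

For $\beta=0$, we obtain \eqref{f:BMl} and its equality case by applying \eqref{f:BMlin} to the sets $\lambda(\Om_j)^{1/2}\Om_j$, with weights proportional to $t_j\lambda(\Om_j)^{-1/2}$.
\qed

\section{Proof of Theorem \ref{t:cones}}

Lemma \ref{l:geo}(a) and Theorem \ref{t:concavity} give (i)$\Rightarrow$(ii), and (ii) clearly implies (iii) and (iv). From now on $\Sigma$ is an arbitrary convex cone, $\beta=0$, and $u$ is either the torsion function or the ground state. We write its equation as $-\Delta u=g(u)$, and we denote by $\NN(x)$ the normal cone of $\overline\Sigma$ at $x$. We shall only need the sectors
\[
\Om(\theta,c)=\Sigma\cap B_2\cap\{x\cdot\theta<c\},\qquad \theta\in\overline\Sigma,\quad|\theta|=1,\quad c>0 .
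\]
They are admissible, and \eqref{f:barrier} applies to them with $\ell=c-x\cdot\theta$.

\subsection{Curved cones}

Write points of $\R^n$ as $Y=(t,y,s)\in\R\times\R^{n-2}\times\R$, and let $Q=\{t>0,\ s>0\}$. We say that a function is $O_2(\rho^\gamma)$ if its quadratic mean over $Q\cap B_\rho$ is $O(\rho^\gamma)$ as $\rho\to0$, and we define $o_2$ likewise. The next lemma is a standard Campanato estimate.

\begin{lemma}\label{l:camp}
Let $w\in H^1(Q\cap B_r)$ vanish on $\{s=0\}$. Assume that
\begin{equation}\label{f:weak}
\int_Q\nabla w\cdot\nabla\varphi=\int_Q(V\cdot\nabla\varphi+H\varphi)
\end{equation}
for all Lipschitz $\varphi$ supported in $B_r$ and vanishing on $\{s=0\}$. Suppose that $V=O_2(\rho^\gamma)$ and $H=O_2(\rho^{\gamma-1})$, where $\gamma>0$ is not an integer. Then $\nabla(w-P)=O_2(\rho^\gamma)$ for a polynomial $P$ of degree less than $\gamma+1$, which is even in $t$ and odd in $s$.
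\end{lemma}

\begin{proof}
Extend $w$ evenly in $t$ and oddly in $s$; it solves an equation of the same form in $B_r$. Let $w_k$ be its harmonic replacement in the ball of radius $\rho_k=2^{-k}r$. The energy estimate shows that $\nabla(w-w_k)$ has quadratic mean $O(\rho_k^\gamma)$ in that ball. So the derivatives of order $j\ge1$ of $w_{k+1}-w_k$ are $O(\rho_k^{\gamma+1-j})$ in $B_{\rho_{k+2}}$. Summing over $k$, we see that the Taylor polynomials of $w_k$ of degree less than $\gamma+1$ converge to a polynomial with the stated properties.
\end{proof}

\begin{proposition}\label{p:curved}
Let $e\in\partial\Sigma$, $|e|=1$. Assume that near $e$ the boundary of $\Sigma$ is the graph, over a supporting hyperplane, of a convex function which equals a nonzero quadratic form up to $o(|x-e|^2)$. Then the torsion function and the ground state of $\Om(e,1)$ both have a nonconvex superlevel set.
\end{proposition}

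\begin{proof}
\underline{Step 1: flattening.} Let $\nu$ be the outer unit normal at $e$. Use the orthonormal coordinates $x=(1-s)e-t\nu+y$, with $y\perp e,\nu$. Near $e$ the sector is $\{s>0,\ t>f(y,s)\}$, where by homogeneity
\[
f(y,s)=(1-s)F\Big(\frac y{1-s}\Big),\qquad F(y)=q(y)+o(|y|^2).
\]
Here $F$ is convex, and $q\ge0$ is a nonzero quadratic form; in particular $n\ge3$. Convexity gives $\nabla F(y)=\nabla q(y)+o(|y|)$ wherever $F$ is differentiable. By Euler's identity,
\begin{equation}\label{f:f}
\nabla_yf=\nabla q(y)+o(|y|),\qquad f_s=q(y)+o(|y|^2)\qquad\text{a.e., as }(y,s)\to0 .
\end{equation}
Set $\hat u(t,y,s)=u(t+f(y,s),y,s)$. This change of variables has Jacobian $1$. So $\hat u$ satisfies \eqref{f:weak} with $V=B\nabla\hat u$ and $H=g(\hat u)$, where, with $\nabla'=(\nabla_y,\partial_s)$,
\[
B\nabla w\cdot\nabla\varphi=w_t\,\nabla'f\cdot\nabla'\varphi+\varphi_t\,\nabla'f\cdot\nabla'w-|\nabla'f|^2w_t\varphi_t,\qquad |B|\le C|Y| .
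\]

\smallskip
\underline{Step 2: expansion to second order.} By \eqref{f:barrier} we have $0\le\hat u\le Cs$, and Caccioppoli's inequality gives $\nabla\hat u=O_2(1)$. Lemma \ref{l:camp} with $\gamma=\frac34$ yields a number $a$ such that $\nabla(\hat u-as)=O_2(\rho^{3/4})$. By Poincar\'e's inequality, $\hat u-as=O_2(\rho^{7/4})$. The sector contains $\Sigma\cap B_1$, and comparison gives $u\ge c(|x|^{2-n}-1)$ on $\Sigma\cap\{\frac12<|x|<1\}$. Hence $\hat u\ge cs-C|Y|^2$ near the origin, and $a>0$.

Let $U(s)$ solve $-U''=g(U)$, with $U(0)=0$ and $U'(0)=a$. Then $w:=\hat u-U$ satisfies \eqref{f:weak} with
\[
V=B\nabla w+U'f_s\,e_t=O_2(\rho^{7/4}),\qquad H=g(\hat u)-g(U)=O_2(\rho^{7/4}).
\]
Apply Lemma \ref{l:camp} with $\gamma=\frac74$. The polynomial has no linear part, so by parity it equals $s\,b\cdot y$ for some $b\in\R^{n-2}$. Together with \eqref{f:f}, this gives
\begin{equation}\label{f:V}
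w=O_2(\rho^2),\qquad V=\big(a\,q(y)+s\,b\cdot\nabla q(y)\big)e_t+o_2(\rho^2).
\end{equation}

\smallskip
\underline{Step 3: a logarithm at third order.} Fix $0\le\phi\in C_c^\infty(Q)$, nonzero and even in $y$. Extend it evenly in $t$ and oddly in $s$. Let $E$ be the fundamental solution of $\Delta$, and let $\Phi=\partial_t^2(E*\phi)$. Then $\Delta\Phi=\phi_{tt}$, and $\Phi$ is even in $t$ and $y$ and odd in $s$. Expanding the potential at infinity, with $M=\int_{\R^n}s\phi>0$, we find
\[
\Phi=-M\partial_s\partial_t^2E+O(|Y|^{-n-2}),\qquad |\nabla^j\Phi|\le C_j(1+|Y|)^{-n-1-j}.
\]
On $\{t=0\}$, the function $\partial_t^2E$ is a positive multiple of $|Y|^{-n}$. Therefore
\begin{equation}\label{f:Phi}
\Phi(0,y,s)=c_0\,s\,|Y|^{-n-2}+O(|Y|^{-n-2}),\qquad c_0>0 .
\end{equation}

Let $\Phi_\rho(Y)=\rho^{-n-1}\Phi(Y/\rho)$, and let $\chi$ be a fixed radial cutoff equal to $1$ near the origin. We insert $\varphi=\chi\Phi_\rho$ into \eqref{f:weak} and let $\rho\to0$. Since $\varphi_t=0$ on $\{t=0\}$ and $w=0$ on $\{s=0\}$, the left side equals
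\[
-\int_Qw\,\Delta\varphi=-\rho^{-n-1}\int_Q\hat u_{tt}\,\phi(Y/\rho)\,dY+O(1).
\]
On the right side, a summation over dyadic annuli shows that $H$ contributes $O(1)$, and that the remainder in \eqref{f:V} contributes $o(\log\frac1\rho)$. The term containing $b$ is odd in $y$ and contributes nothing. By \eqref{f:Phi}, the remaining term is
\[
a\int_Qq\,\varphi_t=-a\int_{\{t=0,\,s>0\}}q\,\chi\Phi_\rho=-c_1\log\frac1\rho+O(1),\qquad c_1>0,
\]
because $q(y)\,s\,|Y|^{-n-2}$ is nonnegative, nonzero and homogeneous of degree $1-n$ on a half-space of $\R^{n-1}$. Hence, for small $\rho$, there is a point of $\rho\operatorname{supp}\phi$ in $Q$ at which $\hat u_{tt}\ge c\rho\log\frac1\rho$.

\smallskip
\underline{Step 4: conclusion.} Let $x_\rho$ be the corresponding point of the sector. Its distance from the boundary is at least $c\rho$, and $u_{tt}(x_\rho)\ge c\rho\log\frac1\rho$. The function $u-U(s)$ solves a homogeneous equation with constant coefficients. By \eqref{f:V} and interior estimates, at $x_\rho$ we have
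\[
u_s=a+O(\rho),\qquad u_t=O(\rho),\qquad u_{ts}=O(1),\qquad u_{ss}=O(1).
\]
The vector $\xi=e_t-(u_t/u_s)e_s$ is tangent to the level set through $x_\rho$, and $\nabla^2u\,\xi\cdot\xi=u_{tt}+O(\rho)>0$ for small $\rho$. So the corresponding superlevel set is not convex.
\end{proof}

This proves the last assertion of Theorem \ref{t:cones}. Indeed, a cone cannot have a nonzero second fundamental form at its vertex, and any other point can be rescaled to the unit sphere.

\subsection{Arbitrary cones}

\begin{lemma}\label{l:lip}
Assume that $u$ is log-concave in a sector $\Om$, and let $x_0\in\Gamma_N$. Then $\nabla u$ is Lipschitz up to the boundary near $x_0$, and $\nabla u(x_0)\perp\NN(x_0)$.
\end{lemma}

\begin{proof}
Near $x_0$ the function $v=\log u$ is uniformly continuous, and by concavity $|\nabla^2v|\le-\Delta v\le|\nabla v|^2+C$. Suppose that $M_k=|\nabla v(x_k)|\to\infty$ for some $x_k\to x_0$. Let $v_k(\xi)=v(x_k+\xi/M_k)-v(x_k)$, defined on the convex set $M_k(\Om-x_k)\cap B_{1/5}$. Integrating along segments issuing from $0$, we get $|\nabla v_k|\le2$ and $|\nabla^2v_k|\le5$ for large $k$. These sets contain cones of fixed size with vertex at $0$, and $v_k\to0$ uniformly on them. Taylor's formula then gives $\nabla v_k(0)\to0$, while $|\nabla v_k(0)|=1$.

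Thus $\nabla v$, and with it $\nabla^2v$, is bounded near $x_0$. The Neumann condition now holds almost everywhere. The last claim follows, since $\NN(x_0)$ is generated by limits of normals taken outside any given null set.
\end{proof}

\medskip
{\bf Proof of (iii)$\Rightarrow$(i) and (iv)$\Rightarrow$(i).}
Assume that $u$ is log-concave in every admissible sector. We may suppose that $\Sigma$ is not a half-space.

\smallskip
\underline{Step 1: the direction of the gradient.} Let $x_0\in\partial\Sigma$ with $|x_0|\le1$. Let $\NN=\NN(x_0)$, and let $\Pi$ be the orthogonal projection onto the span of $\NN$. Take a unit vector $\theta\in\Sigma$ such that $x_0\cdot\theta\ge0$ and such that $\omega:=\Sigma\cap B_2\cap\{x\cdot\theta<x_0\cdot\theta\}$ is nonempty. Let $u_\delta$ be the solution in $\Om(\theta,x_0\cdot\theta+\delta)$.

The functions $u_\delta$ and $g(u_\delta)$ are bounded uniformly as $\delta\to0$. For ground states, this follows from Moser's iteration in the fixed domain $\Sigma\cap B_2$. By \eqref{f:barrier}, $u_\delta(x_0)\le C\delta$. On the other hand, $\liminf u_\delta(y)>0$ for every $y\in\omega$. For the torsion function this follows by comparison with a ball. For the ground state it follows from Harnack's inequality, since a fixed compact subset of $\omega$ carries half of the $L^2$ mass.

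Log-concavity now gives $\nabla u_\delta(x_0)\cdot(y-x_0)>0$ for each $y\in\omega$ and small $\delta$. Let $p$ be a limit point of $-\nabla u_\delta(x_0)/|\nabla u_\delta(x_0)|$. Then $p$ is an outer normal to $\omega$ at $x_0$, so that $p=a\theta+\nu$ with $a\ge0$ and $\nu\in\NN$. By Lemma \ref{l:lip}, $\Pi p=0$. Hence $a>0$, and
\begin{equation}\label{f:p}
p=a(\theta-\Pi\theta),\qquad-\Pi\theta\in\NN .
\end{equation}

The second relation extends to all directions:
\begin{equation}\label{f:acute}
-\Pi\theta\in\NN\qquad\forall\theta\in\Sigma .
\end{equation}
Indeed, if $x_0\ne0$, adding to $\theta$ a large multiple of $x_0$ does not change $\Pi\theta$ and makes $x_0\cdot\theta>0$; then $\omega\neq\emptyset$. If $x_0=0$ and $\omega=\emptyset$, then $-\theta\in\NN$.

\smallskip
\underline{Step 2: the cone is flat near every regular point.} Let $x_0$ be a point with a unique outer unit normal $\nu$. Then $x_0\ne0$, and we may assume $|x_0|=1$. The directions $\theta$ allowed in Step 1 contain an open set, so the vectors $p$ in \eqref{f:p} span $\nu^\perp$. Hence there are $n-1$ solutions, in different sectors, whose gradients at $x_0$ form a basis of $\nu^\perp$.

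By Lemma \ref{l:lip}, near $x_0$ these gradients are Lipschitz, linearly independent, and orthogonal to every normal of $\Sigma$. So the unit normal is unique and Lipschitz there, and $\partial\Sigma$ is of class $C^{1,1}$ near $x_0$. By Proposition \ref{p:curved}, its second fundamental form vanishes wherever it exists, that is, almost everywhere. Thus $\partial\Sigma$ coincides with a hyperplane near $x_0$.

\smallskip
\underline{Step 3: the angles.} A convex set with nonempty interior is determined by its supporting half-spaces at regular points. By Step 2, $\overline\Sigma$ is therefore the intersection of the half-spaces defined by its $(n-1)$-dimensional faces. Let $F$ be such a face, with outer unit normal $\nu$.

Let $x_0$, with $|x_0|\le1$, be a point of the relative boundary of $F$ at which $F$ has a unique outer unit normal $\eta\in\nu^\perp$. Every vector of $\NN(x_0)$ has the form $a\nu+b\eta$ with $b\ge0$. By Step 2 the point $x_0$ is not regular, so $\eta$ lies in the span of $\NN(x_0)$. Then \eqref{f:acute} gives $\theta\cdot\eta\le0$ for all $\theta\in\Sigma$.

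The half-spaces $\{x\cdot\eta\le0\}$ obtained in this way determine $F$ inside $\nu^\perp$. Hence $\Sigma$ projects orthogonally into $F$. As in Lemma \ref{l:geo}(a), it follows that $\nu\cdot\nu'\le0$ for the normal $\nu'$ of any other face. By compactness of the sphere there are finitely many faces, and (i) holds.
\qed

\section{Proof of Theorem \ref{t:robin}}

We use the following consequence of the regularity theory in polygons \cite[Chapters 4 and 6]{Gri}. In a planar angle of opening $\alpha<\frac\pi2$, a weak solution of the homogeneous Neumann problem with source in $L^p$, $p\ge 2$, belongs to $W^{2,p}$ near the vertex. If the source is H\"older continuous, the solution is $C^2$ up to the vertex. Its Hessian at the vertex then has both normals as eigenvectors, and is therefore a multiple of the identity.

\subsection{The planar case}

It suffices to prove that $u^{1/2}$ is concave. Strictness then follows as in the proof of Theorem \ref{t:concavity}, using small vectors $p$ with $p\cdot\nu_i>0$.

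We may assume that the opening $\alpha$ is less than $\frac\pi2$, and that $\Gamma_D$ is a smooth arc, straight near its endpoints and orthogonal there to the sides. To reach this case, approximate $\Gamma_D$ from inside by polygonal lines with normals in $\Sigma$. If $\alpha=\frac\pi2$, apply a linear map close to the identity. Then cut the two ends perpendicularly to the sides, and round off the corners of the arc. The torsion functions converge under each of these operations.

Under these assumptions $u\in C^2(\overline\Om)$. Near an endpoint of $\Gamma_D$, let $y$ be the distance from $\Gamma_D$. The odd reflection of $u+y^2/2$ is harmonic and satisfies a Robin condition with the $C^{1,1}$ datum $\beta y|y|/2$, so Schauder theory applies. At the vertex, let $\gamma\cdot\nu_i=\beta_i$ for $i=1,2$. Then $e^{\gamma\cdot x}u$ satisfies Neumann conditions, and the result recalled above applies after a bootstrap. It also gives
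\begin{equation}\label{f:vertex}
\nabla u(0)=-u(0)\gamma,\qquad\nabla^2u(0)=u(0)\,\gamma\otimes\gamma+cI,\qquad 2c=-1-u(0)|\gamma|^2 .
\end{equation}

Let $Z=2u\nabla^2u-\nabla u\otimes\nabla u=4u^{3/2}\nabla^2u^{1/2}$. Makar-Limanov's function is
\[
P=\frac{\det Z}{2u}=2u\det\nabla^2u-u_{11}u_2^2+2u_{12}u_1u_2-u_{22}u_1^2 .
\]
Since $\operatorname{tr}Z<0$, we have to show that $P\ge0$. Differentiating, and using $\Delta u=-1$, we get
\[
P_k=-\sum_{i,j}u_{ijk}Z_{ij},\qquad\Delta P=-2u\sum_{i,j,k}u_{ijk}^2\le0 .
\]
On $\Gamma_D$, $P$ equals the curvature times $|\nabla u|^3$, so it is nonnegative. By \eqref{f:vertex}, the eigenvalues of $Z(0)$ are $2cu(0)<0$ and $-u(0)<0$, so $P(0)>0$. A negative minimum of $P$ must therefore lie in the interior of one of the two sides.

At such a point, take $x_1$ along the outer normal and $x_2$ along the side. Then $P_2=0$, and $P_1<0$ by Hopf's lemma. The Robin condition and the equation give
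\[
u_1=-\beta u,\qquad u_{12}=-\beta u_2,\qquad u_{111}=-u_{122}=\beta u_{22},\qquad u_{112}=-u_{222}.
\]
Put $d=Z_{11}-Z_{22}=2u(u_{11}-u_{22})-\beta^2u^2+u_2^2$. Then
\[
P_1=-\beta u_{22}d+2u_{222}Z_{12},\qquad P_2=u_{222}d+2\beta u_{22}Z_{12}.
\]
Eliminating $u_{222}$, we find
\[
(u_{22}d)\,P_1=-\beta u_{22}^2(d^2+4Z_{12}^2)\le0 .
\]
On the other hand, $P=2uu_{11}u_{22}-u_{11}u_2^2-\beta^2u^2u_{22}$ on the side. Since $u_{11}+u_{22}=-1$,
\[
u_{22}d=P-2uu_{22}^2-u_2^2<0 .
\]
Thus $P_1\ge0$, a contradiction.
\qed

\subsection{The counterexample}

Let $W$ be a planar cone of opening $\alpha<\frac\pi2$, with parameter $\beta>0$ on the side $F_1$ and $0$ on the side $F_2$. Consider the admissible sectors of $W\times\R^{n-2}$ given by
\[
\{(x,y,z,y')\in W\times\R\times\R\times\R^{n-4}:\ |x|<L,\ |z|<1+y/L<2,\ |y'|<L\}.
\]
Assume that their torsion functions $u_L$ are $\frac12$-concave for all $L$, $\beta$ and $\alpha$. By comparison, $u_L\le2$. For $h\in(0,2)$, as $L\to\infty$, the value $u_L(x,L(h-1),0,0)$ tends to the value $U(x,h)$ taken at $(x,0)$ by the unique bounded torsion function of $W\times(-h,h)$. So $U^{1/2}$ is concave on $W\times(0,2)$.

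Let $\mu_j=(2j+1)\pi/2$ and $c_j=2(-1)^j/\mu_j$, so that $1=\sum_{j\ge0}c_j\cos(\mu_jz)$ on $(-1,1)$. Separation of variables gives
\[
U(x,h)=h^2\sum_{j}c_j\mu_j^{-2}\,k_{\beta h/\mu_j}(\mu_jx/h),
\]
where $k_b$ is the bounded solution of $-\Delta k+k=1$ in $W$, with parameters $b$ on $F_1$ and $0$ on $F_2$.

Let $\kappa$ be the bounded solution of $\Delta\kappa=\kappa$ in $W$, with $\partial_\nu\kappa=1$ on $F_1$ and $\partial_\nu\kappa=0$ on $F_2$. It exists because a multiple of $e^{x\cdot\nu_1}+e^{x\cdot\nu_2}$ is a supersolution. By comparison, $k_b=1-b\kappa+O(b^2)$ uniformly in $W$. Since $\sum_jc_j\mu_j^{-2}=\frac12$, we obtain
\[
(2U)^{1/2}=h-\beta J+O(\beta^2),\qquad J(x,h):=h^2\sum_jc_j\mu_j^{-3}\kappa(\mu_jx/h).
\]
Letting $\beta\to0$, we conclude that $J$ is convex.

Let $\gamma\cdot\nu_1=1$ and $\gamma\cdot\nu_2=0$, so that $|\gamma|=1/\sin\alpha$. The regularity result, applied to $\kappa-\gamma\cdot x$, gives
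\[
\kappa(x)=\kappa_0+\gamma\cdot x+\tfrac14\kappa_0|x|^2+o(|x|^2),
\]
and the remainder is bounded by $C|x|^2$ on all of $W$. Green's formula with the Bessel function $K_0(|x|)$ gives $\alpha\kappa_0=\int_0^\infty K_0=\pi/2$. With $S_p=\sum_jc_j\mu_j^{-p}$, dominated convergence yields, locally uniformly in $h$,
\[
J(x,h)=\kappa_0S_3h^2+S_2\,h\,\gamma\cdot x+\tfrac14\kappa_0S_1|x|^2+o(|x|^2).
\]
Blowing up at $(0,1)$, we see that this quadratic form is convex on $W\times\R$, hence positive semidefinite. Thus $S_2^2|\gamma|^2\le\kappa_0^2S_1S_3$. As $\alpha\to\frac\pi2$, this becomes
\[
\mathcal L(3)^2\le\mathcal L(2)\mathcal L(4),\qquad\mathcal L(p):=\sum_{j\ge0}(-1)^j(2j+1)^{-p}.
\]
But $\mathcal L(3)^2=(\pi^3/32)^2>0.938$, while $\mathcal L(2)<1-\frac19+\frac1{25}<0.929$ and $\mathcal L(4)<1$. This contradiction proves (ii).
\qed

\end{document}
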